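# Resilience of scale-free networks to correlated breakdowns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomly connected network whose degree distribution has a divergent second moment keeps a spanning cluster when its nodes fail independently with any probability $p<1$. We determine how much of this independence is needed. Assume only that any $r$ nodes fail independently. We define an index $\ell_c$ of the degree distribution and prove that the spanning cluster is guaranteed for all $p<1$ if and only if $r\ge2\ell_c$. For $r\geq 2$, it is guaranteed with positive probability if and only if $r>\ell_c$. For $P(k)\propto k^{-\alpha}$ with $2<\alpha<3$, the range of the Internet, pairwise independence suffices. With no independence at all, the cluster still survives with probability $1-p$, and we find its worst-case mean size up to constants. At $\alpha=3$, four-wise independence is necessary and sufficient, and pairwise independent failures can destroy the network outright.

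---

Much of the interest in scale-free networks stems from their tolerance of failures [1]. Cohen, Erez, ben-Avraham and Havlin [2] found that a randomly connected network whose nodes crash with probability $p$ falls apart at $1-p_c=1/(\kappa-1)$, where $\kappa=\langle k^2\rangle/\langle k\rangle$ (see also [3,4]). Hence there is no transition when $P(k)\propto k^{-\alpha}$ with $\alpha\le3$. This result has since been made rigorous [5–7] and carried over to degree correlations [8] and preferential attachment [9]. For link failures it has been refined to general degree sequences [10] and to the critical window [11]. All these resilience results assume independent failures, although real nodes share power supplies, software and operators. The assumption matters. Benjamini, Gurel-Gurevich and Peled [12] showed that on lattices and regular trees, for every $r$ and every $0<p<1$, failures that are $r$-wise independent can leave no infinite cluster. Limited independence has also been studied for the links of random graphs [13], and worst-case correlations for the spread of influence [14]. Here we find the exact order of independence that resilience requires, for every degree distribution of finite mean. To our knowledge no such criterion was known.

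We use the configuration model. Node $i$ has $k_i$ stubs, $1\le i\le N$, and the $L=\sum_ik_i$ stubs are paired uniformly at random. As $N\to\infty$, the fraction of nodes of degree $k$ tends to $P(k)$, and $L/N\to\mu=\sum_kkP(k)$, with $0<\mu<\infty$. A property holds *typically* if the network lacks it with probability at most $e^{-cN}$ for large $N$. Here $c>0$ may depend on all parameters other than $N$. Since the pairing is simple with probability $e^{-o(N)}$ [7], our results also hold for the uniformly random simple graph with these degrees.

Put $q=1-p$. A *breakdown of order $r$* is a random set of survivors such that any $j\le r$ distinct nodes all survive with probability $q^j$. Equivalently, the states of any $r$ nodes are independent. The law is otherwise arbitrary, and may depend on the network. Order 1 prescribes only the failure probability of each node. Let $\mathcal C$ be the size of the largest cluster of survivors. For a given network, let $\Pi_r(p,\epsilon)$ be the minimum of $\Pr(\mathcal C\ge\epsilon N)$ over all breakdowns of order $r$.

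For integers $k\geq1$ define

$$\bar P(k)=\sum_{j\ge k}P(j),\qquad T(k)=k^2\bar P(k),\qquad M(k)=\sum_j\min(j,k)^2P(j).\tag{1}$$

The role of $\kappa$ is taken by

$$\ell_c=\min\Big\{\ell\in\{1,2,\dots\}:\ \sup_k\,T(k)\,M(k)^{\ell-1}=\infty\Big\},\tag{2}$$

with $\ell_c=\infty$ if there is no such $\ell$. We prove the following criterion.

**(a)** *If $r\ge2\ell_c$, then for every $p<1$ and $\delta>0$ there is an $\epsilon>0$ such that typically $\Pi_r\ge1-\delta$.*

**(b)** *If $r>\ell_c$, the same holds with the bound $\Pi_r\ge q^{\ell_c+1}-\delta$. If $\ell_c=1$, it holds even for $r=1$, with $\Pi_1\ge q-\delta$.*

**(c)** *If $r<2\ell_c$, there are $p<1$ and $c>0$ such that, for every $\epsilon>0$, typically $\Pi_r\le1-c$.*

**(d)** *If $r\le\ell_c$ and $\ell_c\ge2$, there is a $p<1$ such that, for every $\epsilon>0$, typically $\Pi_r\le\epsilon$.*

The proof uses three standard facts. Throughout, $C$ denotes constants that may change from line to line.

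First, the network is locally a branching tree, whose root has degree distribution $P(k)$ and whose other nodes have degree distribution $kP(k)/\mu$. For any property of a neighborhood of fixed radius, the fraction of nodes that have it is typically within any fixed tolerance of its probability on the tree [7]. In particular, few nodes lie on short cycles.

Second, the degrees are uniformly integrable, because $L/N\to\mu$. So for any $n$ and $\epsilon>0$ there is an $\eta>0$ such that, for large $N$, any $\eta N+1$ nodes have fewer than $\epsilon N$ nodes within distance $n$.

Third, $m$ prescribed pairs of stubs are all joined with probability at most $\prod_{j\le m}(L-2j+1)^{-1}\le(e/L)^m$. The inequality holds because the $m$ largest factors of $(L-1)!!$ have geometric mean at least $[(L-1)!!]^{2/L}\ge L/e$. A given set of total degree $d$ therefore spans $m$ or more links with probability at most

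$$\frac1{m!}\Big(\frac{ed^2}{2L}\Big)^m\le\Big(\frac{4d^2}{Lm}\Big)^m.\tag{3}$$

Small clusters contain few loops, however they are selected (compare [15]).

**(I)** *For any $K$ and $\gamma>0$ there is an $\epsilon>0$ for which the following typically holds. Every subgraph on nodes of degree at most $K$, whose links outnumber its nodes by more than $\gamma N$, has a component of at least $\epsilon N$ nodes.*

By (3), the expected number of sets of $a\le2\epsilon N$ such nodes that span more than $a+\gamma\epsilon N/2$ links is at most

$$(eN/a)^a\,(Ca/N)^{a+\gamma\epsilon N/2}\le(eC)^{2\epsilon N}(2C\epsilon)^{\gamma\epsilon N/2},$$

where $C\geq1$ depends on $K$ and $\mu$. For small $\epsilon$ this is exponentially small, so typically there is no such set. Components smaller than $\epsilon N$ can be gathered into at most $2/\epsilon$ groups of size at most $2\epsilon N$. Their total excess of links over nodes is then at most $\gamma N$, which proves (I).

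To produce many loops we use short paths. An *$\ell$-bundle* on a set $B$ is a family of paths of lengths between 1 and $\ell$, with ends in $B$ and interior nodes outside $B$. No two paths may share an interior node or have the same pair of ends, so they share no link. The *density* of the bundle is the number of paths divided by $|B|$. Bundles are shallow topological minors. Demaine *et al.* [16] found that the density of such minors in random networks ceases to be bounded at $\alpha=3$. The next two statements identify the exact path length at which this happens.

**(II)** *Let $\ell=\ell_c<\infty$. For every $\Gamma$ there are $K$ and $\eta>0$ such that typically some set $B$, with $|B|\ge\eta N$, carries a bundle of density at least $\Gamma$. Its paths have length exactly $\ell$, and its nodes have degree at most $K$.*

Let $k$ run through a sequence along which $T(k)M(k)^{\ell-1}\to\infty$. Let $B$ consist of the nodes with degree in $[k,K]$, where $K$ is chosen so that $f=\sum_{j=k}^KP(j)\ge\bar P(k)/2$. On the tree, a link leads to $B$ with probability $\rho=\mu^{-1}\sum_{j=k}^KjP(j)\ge kf/\mu$. For $\ell=1$, the links inside $B$ have density $\mu\rho^2/(2f)\ge T(k)/(4\mu)$, which is unbounded.

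For $\ell\ge2$, the function $T$ is bounded by some $A$, so $M=M(k)\to\infty$. Then $\rho\le2A/(\mu k)$. From $M(k)=\sum_{j\le k}(2j-1)\bar P(j)$ we get

$$M(k)\le2A(1+\ln k),\qquad M(k)-M(h)\le2A\ln(k/h)\quad(h\le k).$$

Take $h=\lfloor k/M^\ell\rfloor$, and call a node *light* if its degree is at most $h$. Then $M(h)=M-O(\ln M)$, so the branching number through light nodes is

$$\nu=\mu^{-1}\sum_{j\le h}j(j-1)P(j)\sim M/\mu .$$

Consider paths of length $\ell$ with ends in $B$ and light interior nodes. On the tree there are $\mu\rho^2\nu^{\ell-1}/2$ of them per node. Call one *spoiled* if some path of length at most $\ell-1$ branches off at one of its interior nodes and runs through light nodes to $B$. The side branches of a path in the tree are independent of it, so the spoiled fraction is at most $\ell^2h\rho\,\nu^{\ell-2}=O(M^{-2})$.

If two of the paths share an interior node, each branches off the other in this way. Unspoiled paths therefore have disjoint interiors. The number of them starting at a node is a bounded local quantity, so the first fact transfers their count to the network. Discard the negligible number that have an end on a cycle of length at most $2\ell$, which removes repeated pairs of ends. (For $\ell=1$ this removes self-loops and multiple links.) What remains is a bundle of density at least $T(k)\nu^{\ell-1}/(10\mu)$, which tends to infinity. This proves (II).

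**(III)** *Let $1\le\ell<\ell_c$. There is a $\Gamma$ such that, for every $\eta>0$, typically every $\ell$-bundle on every set of at least $\eta N$ nodes has density at most $\Gamma$.*

It is essential that $\Gamma$ be independent of $\eta$. In this proof $C$ depends only on $P$ and $\ell$. By (2), for some $A$,

$$\bar P(j)\le\phi(j)\equiv\frac{A}{j^2M(j)^{\ell-1}},$$

and we may take $\phi(1)>1$. Since $M(j)\le M(k)\le(k/j)^2M(j)$ for $j\le k$, we have

$$(k/j)^2\phi(k)\le\phi(j)\le(k/j)^{2\ell}\phi(k)\qquad(j\le k).\tag{4}$$

Fix a size $b\ge\eta N$, and let $k$ be the least integer with $\phi(k)\le b/N$. By (4), $b/N\le4^\ell\phi(k)$. Put $s=2\ell+1$ and $a_i=\min(1,k_i/k)$. Summation by parts and (4) give

$$\sum_{j\ge k}jP(j)\le2k\phi(k),\qquad\sum_j\min(j,k)^sP(j)\le s\sum_{j\le k}j^{s-1}\phi(j)\le sk^s\phi(k).$$

For given $\eta$, only finitely many values of $k$ occur. So for large $N$, uniformly in $b$,

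$$\#\{i:k_i\ge k\}\le2b,\qquad\sum_{k_i\ge k}k_i\le3kb,\qquad\sum_{k_i<k}k_i^2\le2NM(k),\qquad\sum_ia_i^s\le2sb.\tag{5}$$

Suppose a set of $b$ nodes carries a bundle of more than $\Gamma b$ paths. Discard the paths, at most $2b$ in number, that have an interior node of degree at least $k$. Then repeatedly delete any node of the set at which fewer than $s$ paths end, together with those paths. We are left with a set $B'$, $|B'|\le b$, and $m\ge(\Gamma-s-2)b$ paths, at least $s$ of which end at each node of $B'$.

We count such structures by choosing their stubs. An interior node offers at most $k_i^2$ choices. An end offers $k_i=a_i\max(k_i,k)$ choices, and each $i\in B'$ is an end at least $s$ times. By the third fact, the expected number of structures with given $B'$ and $m$ is at most

$$\Big(\prod_{i\in B'}a_i^s\Big)\frac1{m!}\Bigg[\Big(\sum_{i\in B'}\max(k_i,k)\Big)^2\,\frac eL\sum_{t=0}^{\ell-1}\Big(\frac{2eNM(k)}L\Big)^t\Bigg]^m.\tag{6}$$

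By (5), the square bracket is at most $C(kb)^2M(k)^{\ell-1}/N$. This is at most $Cb$, because $b/N\le4^\ell\phi(k)$. The sum of the prefactor over all $B'$ is at most $\prod_i(1+a_i^s)\le e^{2sb}$. The total expectation is thus at most

$$e^{2sb}\sum_{m\ge(\Gamma-s-2)b}(eCb/m)^m\le e^{-b}$$

for a sufficiently large $\Gamma$, chosen independently of $\eta$. Summing over $b\ge\eta N$ proves (III).

We now let the nodes fail, and prove (a) and (b). Take the bundle of (II), with $m\ge\Gamma|B|$ paths, and let $Z$ count the paths all of whose nodes survive. In the union of these paths, links outnumber nodes by at least $Z-|B|$. By (I), with $\gamma=\eta/2$,

$$Z\ge2|B|\quad\Longrightarrow\quad\mathcal C\ge\epsilon N.\tag{7}$$

Each path has $\ell+1$ nodes, so $\mathbb EZ=q^{\ell+1}m$ if $r>\ell$. Since $Z\le m$, it follows that $\Pr(Z\ge2|B|)\ge q^{\ell+1}-2/\Gamma$. This is the first part of (b).

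Now let $r\ge2\ell$. For $u\in B$, let $I_u$ indicate the survival of $u$, and let $m_u\le K$ be the number of paths ending at $u$. Let $Z_u$ count those paths on which all nodes *other than $u$* survive. After $u$ is removed these paths are disjoint sets of $\ell$ nodes, so $\operatorname{Var}Z_u\le m_u$. We have

$$2(Z-q^{\ell+1}m)=\sum_uI_u(Z_u-q^\ell m_u)+q^\ell\sum_u(I_u-q)m_u .$$

Using $\sum_um_u=2m$, and $K\le|B|$ for large $N$, we obtain

$$2\,\mathbb E|Z-q^{\ell+1}m|\le\sum_u\sqrt{m_u}+\Big(\sum_um_u^2\Big)^{1/2}\le2\sqrt{2m|B|}\le2m\sqrt{2/\Gamma}.\tag{8}$$

For large $\Gamma$, Markov's inequality gives $Z\ge q^{\ell+1}m/2\ge2|B|$ with probability at least $1-\delta$. With (7), this proves (a).

For the second part of (b), let $\ell_c=1$. Given $0<\theta<1$, choose $k$ with

$$T(k)\ge5\mu\,\theta^{-1}\ln(e/\theta).\tag{9}$$

Let $B$ be the set of nodes of degree at least $k$, and put $a=\lceil\theta|B|\rceil$. Take two disjoint subsets of $B$ of size $a$, and pair the stubs of the first one at a time. This takes at least $ka/2$ steps. Until the second subset is hit, each step hits it with probability at least $ka/L$. The subsets are thus unlinked with probability at most $e^{-(ka)^2/2L}$. There are at most $(e/\theta)^{2a}$ pairs of subsets, so by (9) typically every pair is linked.

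Consider the clusters formed by any set $S$ of survivors inside $B$. If one has at least $a$ nodes, the others have fewer than $a$ nodes in total. If none does, then $|S\cap B|<3a$, since otherwise the clusters could be split into two groups of size at least $a$. In either case

$$\mathcal C\ge|S\cap B|-3a.\tag{10}$$

Any breakdown of order 1 has $\mathbb E|S\cap B|=q|B|$. So $|S\cap B|\ge4\theta|B|$ with probability at least $q-4\theta$, and then $\mathcal C\ge\theta|B|-3$. This completes (b).

To prove (c) and (d) we must construct destructive breakdowns. Fix $1\le\ell<\ell_c$. We first rank the nodes, in the manner of the generalized coloring numbers and admissibility of graph theory [17]. Given a ranking, a link is *rising from $w$* if it begins a path of length at most $\ell$ from $w$ to a higher node.

**(IV)** *There is an integer $\Delta\geq1$ for which the following typically holds, for every $\eta>0$. There is a set $X$ of fewer than $\eta N$ nodes, containing every node on a cycle of length at most $4\ell$. There is also a ranking, with $X$ on top, in which at most $\Delta$ links rise from any node outside $X$.*

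For $v\in B$, a *fan* is a family of paths from $v$ to $B\setminus\{v\}$ that share only $v$. We stop each path when it first meets $B\setminus\{v\}$. Let $F_t(v,B)$ be the largest size of a fan whose paths have length at most $t$. We claim that, for $|B|\ge\eta N$ and $t\le\ell$,

$$\sum_{v\in B}F_t(v,B)\le c_t|B|,\qquad c_0=0,\quad c_t=2\Gamma+(1+\ell\Gamma)c_{t-1}.\tag{11}$$

Take a maximal $t$-bundle on $B$, with $m_v$ paths ending at $v$. Let $B'$ be $B$ together with the interior nodes of the bundle. By (III), $\sum_vm_v\le2\Gamma|B|$ and $|B'|\le(1+\ell\Gamma)|B|$. At most $m_v$ paths of a fan from $v$ have the same ends as a path of the bundle. By maximality, each of the others meets $B'$ at an interior node. Hence $F_t(v,B)\le m_v+F_{t-1}(v,B')$, and (11) follows by induction.

Typically, fewer than $\eta N/2$ nodes lie on cycles of length at most $4\ell$. Start with $B$ equal to the whole network. While $|B|\ge\eta N$, Eq. (11) provides a node $w\in B$ on no such cycle with $F_\ell(w,B)\le\Delta\equiv\lceil2c_\ell\rceil$. Give it the lowest unused rank and remove it from $B$. The leftover set is $X$, and it receives the top ranks.

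Paths of length at most $\ell$ that leave $w\notin X$ along different links cannot meet again, since they would close a short cycle through $w$. The links rising from $w$ therefore yield a fan to the higher nodes, and there are at most $\Delta$ of them. This proves (IV).

A *climb* from $v\notin X$ is a path of length at most $\ell$ from $v$ to a higher node, whose interior nodes are all lower than $v$. A path is *dangerous* if it has length at least $\ell+1$ and consists of two climbs from one of its interior nodes, called its peak. All its interior nodes lie outside $X$.

Every step of a climb is rising. So is every step taken from an interior node of a dangerous path, in either direction, because the peak or an end is higher and lies at most $\ell$ steps ahead. Put $R=\sum_{t=1}^{2\ell}\Delta^t$. Then a node starts at most $R$ climbs, and is interior to at most $R^2$ dangerous paths.

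Draw an arrow from one dangerous path to another if the first contains an interior node of the second. Each path emits at most $(2\ell+1)R^2$ arrows. Greedy coloring therefore divides the paths into

$$J=2(2\ell+1)R^2+1$$

classes, some possibly empty, with no arrow inside a class. Within a class, each path has at least $\ell$ interior nodes that belong to no other path. Two paths of a class share at most one end, for otherwise they would form a cycle of length at most $4\ell$ through a node outside $X$. Consequently, the symmetric difference $W$ of the node sets of $n$ distinct paths of a class satisfies

$$|W|\ge\ell+2\quad(n=1),\qquad|W|\ge2\ell+2\quad(n=2),\qquad|W|\ge n\ell\quad(n\ge3).\tag{12}$$

We break the dangerous paths by parity checks, a standard source of limited independence [12,18]. For each class $j$, independently, assign bits $\xi^j_v\in\{0,1\}$ to all the nodes, uniformly subject to

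$$\sum_{v\in Q}\xi^j_v\equiv\sigma_j\pmod2\qquad\text{for every path $Q$ of class $j$.}\tag{13}$$

These equations are linearly independent, since each path has a node of its own. Given $\sigma_j$, the mean of $(-1)^{\sum_{v\in W}\xi_v^j}$ vanishes unless $W$ is a symmetric difference of some number $n$ of paths of the class. In that case it equals $(-1)^{n\sigma_j}$. Bits are fair and $r$-wise independent exactly when these means vanish for $1\le|W|\le r$. So (12) gives two options:

- If $\sigma_j=1$, the bits of class $j$ are fair and $(\ell+1)$-wise independent.
- If $\sigma_j$ is a fair coin, odd $n$ do not contribute, and the bits are fair and $(2\ell+1)$-wise independent.

Let a node survive if all its $J$ bits vanish and it also passes an independent test, with success probability $1/(2R)$. This is a breakdown of order $\ell+1$ or $2\ell+1$, respectively, with

$$q=2^{-J}/(2R).\tag{14}$$

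This value does not depend on $\eta$ or $N$.

Suppose that all $\sigma_j=1$. By (13), every dangerous path then contains a failed node. Call a surviving path a *valley* if its interior nodes lie outside $X$ and are lower than both its ends. Every valley has length at most $\ell$. Indeed, the highest interior node of a shortest counterexample splits it into two shorter valleys. These are climbs from that node, so the counterexample would be dangerous.

Take any cluster, and let $Y$ be $X$ together with the highest node of the cluster. From a node $v\notin Y$ of the cluster, follow a surviving path until it first reaches $Y$. Its last node is its highest. The successive record ranks along the path cut it into valleys, and hence into climbs. So, for any $n$, either $v$ is within distance $n\ell$ of $Y$, or $v$ starts a chain of $n$ climbs whose $n$ distinct upper ends all passed the test.

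The second event has probability at most $R^n(2R)^{-n}=2^{-n}$, and depends only on the tests. Given $\epsilon$, choose $n$ with $2^{1-n}\le\epsilon^2$. By Markov's inequality, fewer than $\epsilon N/2$ nodes start such chains, except with probability $\epsilon$. Next use the second fact to choose $\eta$ so that every possible $Y$ has fewer than $\epsilon N/2$ nodes within distance $n\ell$. Then

$$\Pr(\mathcal C\ge\epsilon N\mid\sigma_1=\dots=\sigma_J=1)\le\epsilon.\tag{15}$$

Under the hypothesis of (d), we can choose $1\le\ell<\ell_c$ with $r\le\ell+1$. The first option and (15) then prove (d). Under the hypothesis of (c), if $\ell_c\ge2$, we can choose $1\le\ell<\ell_c$ with $r\le2\ell+1$. The second option then proves (c), with $c=2^{-J-1}$. In the remaining case $r=\ell_c=1$, let all nodes fail together with probability $p$. This also shows that the bound $q$ in (b) is optimal, and it completes the proof of the criterion.

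No particular form of $P(k)$ has been assumed so far. If $\langle k^2\rangle$ is finite, then $T\le M\le\langle k^2\rangle$ and $\ell_c=\infty$, in agreement with the transition found in [2]. For a power law with $2<\alpha<3$, $T$ is unbounded and $\ell_c=1$. For $P(k)\asymp k^{-3}(\ln k)^{-\beta}$ with $0\le\beta<1$, where $\asymp$ means equality up to constant factors, we have $TM^{\ell-1}\asymp(\ln k)^{\ell(1-\beta)-1}$. Thus

$$\ell_c=\Big\lfloor\frac1{1-\beta}\Big\rfloor+1,\tag{16}$$

and every finite value of $\ell_c$ occurs. For $\beta=1$, we have $T\asymp1/\ln k$ and $M\asymp\ln\ln k$, so $\ell_c=\infty$ although $\langle k^2\rangle$ diverges. The table gives the least order $r$ that guarantees a spanning cluster for all $p<1$. Under full independence, all four networks have $p_c=1$.

| Tail of $P(k)$ | With positive probability | With probability near 1 |
|---|---|---|
| $k^{-\alpha}$, $2<\alpha<3$ | 1 | 2 |
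| $k^{-3}$ | 3 | 4 |
| $k^{-3}(\ln k)^{-1/2}$ | 4 | 6 |
| $k^{-3}(\ln k)^{-1}$ | none | none |

For the Internet, modeled in [2] with $\alpha\approx5/2$, we can also say how much of the network remains. Let $\bar P(k)\asymp k^{1-\alpha}$ with $2<\alpha<3$. Let $P^{\min}_\infty(q)$ be the minimum of $\mathbb E\,\mathcal C/N$ over all breakdowns of order 1. For each sufficiently small $q$, typically

$$P^{\min}_\infty(q)\asymp q^{2/(3-\alpha)}\,\big[\ln(1/q)\big]^{-(\alpha-1)/(3-\alpha)},\tag{17}$$

with constants that depend only on $P$.

For the lower bound, take $\theta=q/6$. Condition (9) can be met with $k\asymp[q^{-1}\ln(1/q)]^{1/(3-\alpha)}$. Then $|B|\asymp Nk^{1-\alpha}$, and (10) gives $\mathbb E\,\mathcal C\ge q|B|/2-3$, as required.

For the upper bound, put $D=\lfloor(5q)^{-1}\ln(1/q)\rfloor$. Repeatedly remove nodes with at most $D$ remaining stubs, together with their links. This leaves a core $H$ that spans at least $D|H|/2$ links. Splitting the degrees at $x^{-1/(\alpha-1)}$ shows that any $xN$ nodes have total degree at most $CNx^{(\alpha-2)/(\alpha-1)}$. This holds for large $N$, uniformly for $x$ bounded away from zero. By (3), they span $DxN/2$ links with probability at most $e^{-DxN/2}$, provided that

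$$x\ge x_0\equiv C\,D^{-(\alpha-1)/(3-\alpha)}.$$

There are at most $(e/x_0)^{xN}$ sets of this size, and $\ln(e/x_0)=O(\ln D)$. So typically $|H|\le x_0N$.

Now ignore the links inside $H$ and the links at nodes on cycles of length at most 3. The remaining graph is simple and triangle-free, and each of its subgraphs has a node of degree at most $D$. Martinsson [19] proved that such a graph has a random independent set containing each node with probability at least $(\tfrac14-o(1))\ln D/D$, as $D\to\infty$. For small $q$ this exceeds $q$. Thin the set so that each node is retained with probability exactly $q$, and let these nodes be the survivors.

In the full network, a survivor that is not isolated lies in $H$ or within distance 1 of a cycle of length at most 3. By the first two facts, the latter nodes typically number at most $qx_0N$. Hence $\mathbb E\,\mathcal C\le2qx_0N+1$, which proves (17).

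For independent failures the corresponding exponent is $(4-\alpha)/(3-\alpha)$ [20]. At $\alpha=5/2$, therefore, the most harmful correlations reduce the mean spanning fraction from order $q^3$ to order $q^4/\ln^3(1/q)$, and no further.

In summary, the index $\ell_c$ fixes exactly how much independence a randomly connected network of finite mean degree needs in order to withstand every failure probability below 1. A divergent second moment is not enough for any finite order. At $\alpha=3$, resilience is a genuinely four-wise effect. Networks with $2<\alpha<3$ need only uncorrelated pairs, and under arbitrary correlations their spanning cluster is as reliable as a single node. We have not treated infinite mean degree, and the failure probability given by (14) is not optimized. The exact threshold in cases (c) and (d) remains open.

---

[1] R. Albert, H. Jeong, and A.-L. Barabási, Nature **406**, 378 (2000).

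[2] R. Cohen, K. Erez, D. ben-Avraham, and S. Havlin, Phys. Rev. Lett. **85**, 4626 (2000).

[3] M. Molloy and B. Reed, Random Struct. Algorithms **6**, 161 (1995).

[4] D. S. Callaway, M. E. J. Newman, S. H. Strogatz, and D. J. Watts, Phys. Rev. Lett. **85**, 5468 (2000).

[5] N. Fountoulakis, Internet Math. **4**, 329 (2007).

[6] S. Janson, Electron. J. Probab. **14**, 86 (2009).

[7] B. Bollobás and O. Riordan, J. Combin. Theory Ser. B **113**, 236 (2015); arXiv:1209.3691.

[8] A. Vázquez and Y. Moreno, Phys. Rev. E **67**, 015101 (2003).

[9] B. Bollobás and O. Riordan, Internet Math. **1**, 1 (2003).

[10] N. Fountoulakis, F. Joos, and G. Perarnau, SIAM J. Discrete Math. **36**, 1 (2022).

[11] S. Dhara, R. van der Hofstad, and J. S. H. van Leeuwaarden, Commun. Math. Phys. **382**, 123 (2021); S. Bhamidi, S. Dhara, and R. van der Hofstad, arXiv:2107.04103.

[12] I. Benjamini, O. Gurel-Gurevich, and R. Peled, arXiv:1201.3261.

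[13] N. Alon and A. Nussboim, arXiv:0804.1268.

[14] L. Chen, D. Padmanabhan, C. C. Lim, and K. Natarajan, *Correlation robust influence maximization*, NeurIPS (2020).

[15] S. Janson and A. Thomason, Combin. Probab. Comput. **17**, 259 (2008).

[16] E. D. Demaine, F. Reidl, P. Rossmanith, F. Sánchez Villaamil, S. Sikdar, and B. D. Sullivan, arXiv:1406.2587.

[17] H. A. Kierstead and D. Yang, Order **20**, 255 (2003); X. Zhu, Discrete Math. **309**, 5562 (2009); Z. Dvořák, European J. Combin. **34**, 833 (2013); M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, and K. Stavropoulos, arXiv:1602.05926.

[18] N. Alon, L. Babai, and A. Itai, J. Algorithms **7**, 567 (1986).

[19] A. Martinsson, arXiv:2501.18238.

[20] F. Radicchi and C. Castellano, Nat. Commun. **6**, 10196 (2015); see also R. Cohen, D. ben-Avraham, and S. Havlin, Phys. Rev. E **66**, 036113 (2002).
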